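\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{factdef}[thm]{Fact/Definition}
\newtheorem{setup}[thm]{Set Up}
\newtheorem{claim}[thm]{Claim}
\newtheorem{bonus}[thm]{Bonus}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
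\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\nat}{^{\natural}}

\begin{document}

\title{Flattening without properness or consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We flatten a coherent sheaf by a sequence of blow ups which commutes with every flat base change. For Noetherian schemes and Artin stacks the morphism need only be of finite type. For proper morphisms of Noetherian formal stacks no hypothesis on the base is needed. Over a normal base of dimension $d\ge2$ at most $d-1$ of the blow ups are not isomorphisms, and no procedure compatible with open immersions does better. An example shows that for formal morphisms properness cannot simply be dropped.
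\end{abstract}

\maketitle

\section{Introduction}

The flattening theorem of Raynaud and Gruson, \cite[5.2.2]{RG}, applies to any map of finite type between Noetherian schemes, but its centre depends on choices. Hironaka's analytic theorem, \cite{Hi}, is for proper maps, and is guided by a canonical object, the flatifier. Two functorial theorems have grown out of Hironaka's method. McQuillan, \cite[Theorem 1.2]{McQ}, treats proper maps of formal stacks over a base which is \emph{universally consistent in a Japanese way}, a condition which makes nilradicals coherent. His centres respect smooth base change, and the outcome is flat over the reduction of the base. Rydh, \cite[\S1]{Ry}, treats universally closed maps of finite type between Noetherian algebraic stacks, with centres which respect flat base change.

Both proofs use the representability of the flatifier, which fails for a general map of finite type. The remaining ways of flattening such a map, by compactifying it or by the results on stacks recalled in the introduction of \cite{Ry}, are not functorial. Moreover \cite{McQ} gives an example of an incoherent nilradical, so the hypothesis made there is a real restriction. We remove both restrictions, and determine the number of blow ups required.

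Formal stacks will be adic and Noetherian, in particular quasi-compact and quasi-separated, and maps between them will be adic. Noetherian algebraic stacks are the case where the ideal of definition is zero. A \emph{chart} is a smooth map from an affine formal scheme. Our one hypothesis is the following.

\begin{defn}\label{confined}
Let $\cX\to\cS$ be a map of finite type between formal stacks, $\cF$ a coherent sheaf on $\cX$, and $\cZ\subset\cX$ a closed formal substack which is proper over $\cS$. We say that $\cZ$ \emph{confines} $\cF$ if, for every adic map $\Spf A\to\cS$ with ideal of definition $I\subset A$ and every chart $\Spf B$ of $\cX_A$, the module of $\cF$ is $A$-flat at every prime of $B$ not containing $I\cdot I_\cZ$.
\end{defn}

\begin{rmk}\label{cases}
The condition is empty in the two cases of main interest:
\begin{enumerate}
\item[(a)] $\cX\to\cS$ is \emph{any} map of finite type of algebraic stacks, and $\cZ=\emptyset$;
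\item[(b)] $\cX\to\cS$ is \emph{any} proper map of formal stacks, and $\cZ=\cX$.
\end{enumerate}
For formal stacks and $\cZ=\emptyset$ it asks that $\cF$ be universally flat on the rigid generic fibre, which is the situation of Bosch and L\"utkebohmert, \cite{BL}.
\end{rmk}

\begin{thm}\label{main}
Suppose that $\cZ$ confines $\cF$. Then $(\cF,\cZ)$ determines blow ups
\[
\cS_0=\cS,\qquad \cS_{i+1}=\Bl_{\cI_i}\cS_i,\qquad \cI_i=(1)\ \text{ for } i\gg0,
\]
and an effective Cartier divisor $D$ on the final stack $\widetilde\cS$, such that:
\begin{enumerate}
\item The quotient $\widetilde\cF$ of $\cF_{\widetilde\cS}$ by its $D$-power torsion is flat over $\widetilde\cS$.
\item Each $\cI_i$, and $D$, commutes with every flat base change $\cS'\to\cS$. If $\cZ=\emptyset$, they are also unchanged when $\cF$ is pulled back along a faithfully flat map $\cX'\to\cX$ of finite type.
\item For a chart $\Spf A$ of $\cS$, let $\Delta\subset\Spec A$ be the closure of the set of primes over which $\cF$ is not flat. Then the centres lie over $\Delta$, and the support of $D$ is the preimage of $\Delta$.
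\item The centre $V(\cI_i)$ lies over primes of $A$ of height at least $i$, and at least $i+2$ if $A$ is normal.
\end{enumerate}
There is a second sequence and divisor satisfying \textup{(1)--(4)} with ``flat'' replaced in \textup{(1)} and \textup{(3)} by ``flat modulo nilpotents''. For this sequence $\Delta$ is always nowhere dense.
\end{thm}

Here \emph{flat modulo nilpotents} means that for each chart $\Spf A$ of the base, the sheaf becomes flat over the reduced ring $A_{\rm red}$. Items (3) and (4) make sense because over a chart everything is algebraic, by the existence theorem, \cite[III, 5.1.4]{EGA}. One may regard $D$ as the centre of a last blow up which does not change the space, and then $\widetilde\cF$ is the usual strict transform.

As in \cite{RG} and \cite{Ry}, the first sequence discards any non-reduced component of the base over which $\cF$ is generically not flat. The second discards nothing. In case (b) it makes the flatifier a closed substack defined by a nilpotent ideal, see \ref{bonus}. This is the conclusion of \cite[Theorem 1.2]{McQ}, now with no consistency hypothesis and with flat in place of smooth base change. Case (a) removes universal closedness from the flat-functorial theorem of \cite{Ry}.

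A composite of blow ups is a blow up, but has no evident canonical centre, cf. \cite[\S2.4]{Te2}. We obtain in \ref{bonus} a single centre which respects \emph{faithfully} flat base change. One would like a single centre which respects all flat base change. This is impossible, and in fact item (4) is sharp.

\begin{thm}\label{sharp}
Let $k$ be a field and $d\ge2$. Suppose that a rule attaches to every isomorphism class of projective birational maps of varieties $X\to S$, with $S$ open in $\mathbb A^d_k$, a finite sequence of blow ups in nowhere dense centres which flattens $X$. If the rule commutes with restriction to open subsets, up to the omission of empty centres, then for some $X\to\mathbb A^d_k$ at least $d-1$ of the blow ups are not isomorphisms.
\end{thm}

One would also like to dispense with Definition \ref{confined}. This is impossible too, even if functoriality is given up.

\begin{thm}\label{open}
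There is an open formal subscheme $X$ of $S=\Spf\mathbb Q[x,y,z][[t]]$, and a coherent ideal on $X$, which no sequence of blow ups of $S$ in non-zero ideals flattens.
\end{thm}

The proof of Theorem \ref{main} never represents the flatifier. At each point of the base we keep the finite set of Hironaka's coefficient ideals of \emph{all} subsets of the geometric fibre which contain the fibre of $\cZ$, \S\ref{S:point}. These sets behave well under generisation, even though the ideal of the whole fibre does not, and that is enough to principalise them functorially, \S\ref{S:princ}. No centre is defined by a reduced structure, which is why consistency is not needed. In the formal case the primes which are not open require a generic flatness theorem over an arbitrary base, \S\ref{S:gen}. A reader who wants only case (a) may skip \S\ref{S:gen}, the appendix, and all mention of non-open primes.

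The coefficient ideal, and the fact that making it invertible shrinks the fibre, are due to Hironaka. Our termination argument is that of \cite{McQ}. The ideal $\kappa$ of Lemma \ref{kappa}, and the extension of centres by schematic closure, follow \cite{RG} and \cite{Ry}. Induction on codimension in the base is modelled on Temkin, \cite{Te1}. The use of the diagonal in \S\ref{S:gen} is Kiehl's, \cite{Ki}, as in \cite{McQ}. Testing flatness by tensor powers goes back, over regular rings, to Auslander, cf. \cite{AI}. Theorem \ref{open} is akin to the known pathologies of analytic maps with boundary, for which see \cite{Du} and the introduction of \cite{FF}. No result of \cite{McQ} or \cite{Ry} is used.

\section{The pointed flatifier}\label{S:point}

Local rings called complete are Noetherian. The local criterion of flatness is \cite[Theorem 22.3]{Ma}. We begin with a form of the coefficient ideal which needs no preparation theorem.

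\begin{lem}\label{coeff}
Let $R$ be Noetherian and complete for an ideal $\fm$, and let $N$ be an $R$-module with $N/\fm N$ free over $R/\fm$. Lifting a basis gives an exact sequence
\[
0\to K\to L\to\widehat N\to0,\qquad K\subset\fm L,
\]
where $L$ is the $\fm$-adic completion of a free module. Let $J\subset\fm$ be generated by the coordinates of the elements of $K$. Then for any Artinian local $R$-algebra $C$ with $JC\ne C$, the module $\widehat N\otimes_RC$ is $C$-flat if and only if $JC=0$.
\end{lem}

\begin{proof}
The module $L$ is flat, and $K\subset JL$ by Artin--Rees. So if $JC=0$ then $\widehat N\otimes C=L\otimes C$ is flat. Conversely, the image $K_C$ of $K\otimes C$ in $L\otimes C$ lies in $\fm_C(L\otimes C)$. If the quotient is flat then $K_C=\fm_CK_C$, so $K_C=0$, and $JC=0$.
\end{proof}

\begin{factdef}\label{J}
For $(R,\fm)$ complete local and any $R$-module $N$, the ideal $J(N):=J$ is the \emph{pointed flatifier} of $N$. It is characterised by the fact that, for Artinian quotients $C$ of $R$, the module $N\otimes C$ is flat if and only if $JC=0$. For a map $R\to R'$ of complete local rings, Lemma \ref{coeff} gives
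\begin{align}
J(N\otimes_RR')&=J(N)R'&&\text{if the map is local},\label{loc}\\
J(\widehat N\otimes_RR')&=J(N)R'&&\text{if } J(N)R'\neq R'.\label{nonloc}
\end{align}
If $R$ is only Noetherian local we put $J(N)=J(N\otimes\widehat R)$. Suppose that $N$ is finite over a Noetherian $R$-algebra. Then, by the local criterion, $J(N)\subset\fa\widehat R$ if and only if $N/\fa N$ is flat over $R/\fa$ at every point of the closed fibre.
\end{factdef}

Whether such an inclusion is an equality is a first order question.

\begin{lem}\label{first}
Let $(R,\fm,k)$ be Noetherian local, $N$ finite over a Noetherian $R$-algebra, and $\fa\subset\fm$ an ideal with $J(N)\subset\fa\widehat R$. Put $K=\ker(\fa\otimes N\to N)$. Then $J(N)=\fa\widehat R$ if and only if $\lambda\otimes1:K\to N/\fm N$ is non-zero for every non-zero linear map $\lambda:\fa\to k$.
\end{lem}

\begin{proof}
The inclusion is strict if and only if $J(N)\subset\fb\widehat R$ for some $\fb=\ker\lambda$. By the local criterion this means that $(\fa/\fb)\otimes N\to N/\fb N$ is injective. The kernel of this map is the image of $K$.
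\end{proof}

The next lemma is Hironaka's reason why blowing up helps.

\begin{lem}\label{improve}
Let $R$ be complete local, $N$ finite over a Noetherian $R$-algebra, $e\in R$ a non-zero divisor, and $T\subset N$ the $e$-power torsion.
\begin{enumerate}
\item[(a)] If $J(N)$ is zero, respectively nilpotent, then so is $J(N/T)$.
\item[(b)] If $J(N)=(g)$, where $g$ divides a power of $e$, then $T\not\subset\fm N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\fn$ be zero, respectively the nilradical. Then $e$ is regular on $R/\fn$, and $N/\fn N$ is flat along the closed fibre. So $T$ maps to zero in $N/\fn N$ there.

(b) In Lemma \ref{coeff} some element of $K$ is $gl$ with $l\notin\fm L$. The image of $l$ in $\widehat N$ is killed by $g$ and is non-zero modulo $\fm$. Completion of a Noetherian ring is flat, so $T$ generates the $e$-power torsion of $\widehat N$.
\end{proof}

\begin{setup}\label{setup}
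Let $A$ be Noetherian and $I$-adically complete, $\cX\to\Spf A$ of finite type, $\cZ\subset\cX$ closed and proper over $A$, and $\cF$ coherent. Fix a surjective chart $\Spf B\to\cX$, and let $M$ be the module of $\cF$. A prime is \emph{open} if it contains $I$. An \emph{adic $A$-algebra} is a Noetherian $I$-adically complete $A$-algebra $A'$. For such an algebra put $B_{A'}=B\hot_AA'$ and $M_{A'}=M\otimes_BB_{A'}$. If $A'$ is flat over $A$, then $B_{A'}$ is flat over $B$. We call $A\to A'$ \emph{elementary} if it is a composite of flat adic maps and surjections. Maps which are topologically of finite type are elementary.
\end{setup}

\begin{factdef}\label{JW}
Let $(R,\fm,k)$ be a complete local $A$-algebra with $IR\subset\fm$, and let $W$ be any subset of $\Spec(B\otimes_Ak)$. Remove from this fibre the closures of those associated points of $M\otimes k$ which specialise to no point of $W$. What is left is an open set $U\supset W$. Choose finitely many $b_j\in B_R$ such that $U$ is the union of the sets $b_j\ne0$ in the fibre, and put
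\[
M_W=\bigoplus\nolimits_j(M_R)_{b_j},\qquad J_W=J(M_W).
\]
There are only finitely many ideals $J_W$, and they have the following properties.
\begin{enumerate}
\item[(a)] For an Artinian quotient $C$ of $R$, we have $J_WC=0$ if and only if $M\otimes_AC$ is $C$-flat at every point of $W$. In particular $J_{W\cup W'}=J_W+J_{W'}$.
\item[(b)] Let $k$ be separably closed and $R\to R'$ a local map of complete local rings. If $W'$ is a subset of the closed fibre over $R'$ with image $W$, then $J_{W'}=J_WR'$.
\end{enumerate}
\end{factdef}

\begin{proof}
(a) By definition $J_WC=0$ means flatness on $U$. Flatness on $W$ gives flatness at the associated points of $M\otimes k$ in $U$, and we must see that this gives flatness on $U$. Let $\fa\simeq k$ be a minimal ideal of $C$. By induction on the length, $M\otimes C/\fa$ is flat on $U$. The remaining obstruction is the kernel of $\fa\otimes_A M\to M\otimes_AC$. On $U$ this is a submodule of $M\otimes k$ which vanishes at every associated point, so it is zero.

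(b) As $k$ is separably closed, the closures of the associated points of $M\otimes k'$ are exactly the preimages of the closures of those of $M\otimes k$. So $U'$ is the preimage of $U$, and \eqref{loc} applies.
\end{proof}

\section{Principalisation in general}\label{S:princ}

In this section schemes are Noetherian. We write $\cO_y\nat$ for the completion of the strict Henselisation of $\cO_y$.

\begin{defn}\label{system}
A \emph{system} $\cJ$ on a scheme $Y$ assigns to each $y\in Y$ a non-empty finite set $\cJ_y$ of ideals of $\cO_y\nat$, stable under the absolute Galois group of $k(y)$. If every $\cJ_y$ has one member we call it a \emph{pointwise ideal}. Systems pull back along any map, by extension of ideals, and any finite set of coherent ideals \emph{induces} a system. We call $\cJ$:
\begin{enumerate}
\item[(a)] \emph{constructible} if there are a flat map $T\to Y$, a closed set $T_0\subset T$ mapping onto $Y$, and coherent ideals $\fJ_1,\dots,\fJ_r$ on $T$ which induce the pull back of $\cJ$ at every point of $T_0$;
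\item[(b)] \emph{hereditary} if for every $J\in\cJ_y$, and every prime $\fq\supset J$ of $\cO_y\nat$, the ideal $J\cO\nat_\fq$ is a member at $\fq$ of the pull back of $\cJ$ to $\Spec\cO_y\nat$;
\item[(c)] \emph{weakly hereditary} if, for $J$ and $\fq$ as in (b), there is a member $J'$ at $\fq$ such that $J$ becomes invertible on every $\cO_\fq\nat$-scheme on which $J'$ does.
\end{enumerate}
\end{defn}

\begin{rmk}\label{cons}
By Noetherian induction and disjoint union, it suffices in (a) to find, for each $y$, data for which the image of $T_0$ contains a non-empty open subset of $\overline{\{y\}}$.

For the constructible topologies, $T_0\to Y$ is a surjection of compact Hausdorff spaces. So a subset of $Y$ is constructible as soon as its preimage in $T_0$ is. Consequently the loci where the members of a constructible system are all trivial, or all invertible, or all induced by a given coherent ideal, are constructible.

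Finally, we may cut $T_0$ into locally closed pieces on which the equalities between the stalks of the $\fJ_i$ do not vary, and replace $T$ by a disjoint union of open sets in which these pieces are closed. Hence products over the \emph{distinct} members of a constructible system are again constructible.
\end{rmk}

The following lemma is our substitute for reduced structures.

\begin{lem}\label{descent}
Let $K$ be a pointwise ideal on $Y$, and $y\in Y$. Suppose that for some Noetherian faithfully flat $\cO_y$-algebra $R$, the pull back of $K$ to $\Spec R$ is induced by an ideal $\fa'$. Then $K$ is induced on $\Spec\cO_y$ by an ideal. If moreover $K$ is constructible, it is induced by a coherent ideal on a neighbourhood of $y$.
\end{lem}

\begin{proof}
Let $\fp_i\subset\cO_y$ be the images of the associated primes of $R/\fa'$. By Galois descent, $K_{\fp_i}+\fp_i^n\cO\nat_{\fp_i}$ is extended from a $\fp_i$-primary ideal $Q_{i,n}$ of $\cO_y$. At every prime of $R$ over $\fp_i$, the ideals $Q_{i,n}R$ and $\fa'+\fp_i^nR$ have the same localisation. All associated primes of $R/Q_{i,n}R$ lie over $\fp_i$, so $\fa'\subset Q_{i,n}R$. On the other hand, for $n\gg0$ each ideal in a fixed primary decomposition of $\fa'$ contains some $Q_{i,n}R$. Thus $\fa'=\fa R$ for $\fa=\bigcap_iQ_{i,n}$, and $\fa$ induces $K$ by faithful flatness.

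Now extend $\fa$ to a neighbourhood of $y$. If $K$ is constructible, so is the locus where $\fa$ induces $K$. This locus contains all generisations of $y$, so it is a neighbourhood of $y$.
\end{proof}

\begin{factdef}\label{closure}
Let $K$ be a pointwise ideal, and $j:V\to Y$ the largest open subset on which it is induced by a coherent ideal $K_V$. The \emph{closure} of $K$ is the coherent ideal
\[
\overline K=\ker\big(\cO_Y\to j_*(\cO_V/K_V)\big).
\]
If $K$ is constructible, then $\overline K$ commutes with every flat base change $Y'\to Y$.
\end{factdef}

\begin{proof}
Lemma \ref{descent}, with $R=\cO_{Y',y'}$, shows that $V'$ is the preimage of $V$. Schematic closure commutes with flat base change.
\end{proof}

We also need a centre which principalises an ideal and is trivial where the ideal is already invertible.

\begin{lem}\label{kappa}
For a coherent ideal $\fb$ put $\kappa(\fb)=\Fit_1(\fb)\cdot\Ann(\Ann\fb)$. This commutes with flat base change, and is trivial exactly where $\fb$ is invertible. On the blow up of any product of $\kappa(\fb)$ with another ideal, $\fb$ becomes invertible.
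\end{lem}

\begin{proof}
Only the last assertion needs proof. On the blow up $Y'$, the ideal $\Fit_1(\fb)$ is locally generated by one minor $u$ of a presentation, and $u$ is a non-zero divisor. By Cramer's rule, $\fb\otimes\cO_{Y'}$ is locally cyclic modulo $u$-torsion, cf. \cite[5.4.3]{RG}. So $\fb\cO_{Y'}$ is locally principal. It is invertible off the exceptional Cartier divisor, and hence everywhere.
\end{proof}

\begin{prop}\label{princ}
Let $\cJ$ be a constructible, weakly hereditary system on $Y$. Let $\Sigma_0$ be the locus where some member is not invertible, and suppose that $\dim\cO_y\ge c$ for all $y\in\Sigma_0$. Then $\cJ$ determines blow ups $Y_{i+1}=\Bl_{\cI_i}Y_i$ of $Y_0=Y$, with $\cI_i=(1)$ for $i\gg0$, after which every member is invertible. The $\cI_i$ commute with flat base change, and $V(\cI_i)$ lies over points $y\in\overline{\Sigma_0}$ with $\dim\cO_y\ge i+c$.

If $\cJ$ is hereditary, it also determines a coherent ideal $\cL$ on $Y$, commuting with flat base change, whose zero set is the closure of the locus where some member is not $(1)$.
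\end{prop}

\begin{proof}
Given $Y_i$, define a pointwise ideal $K$ on it by
\[
K_y=\prod_{J\in\cJ_s}\kappa(J\cO_y\nat),\qquad Y_i\ni y\mapsto s\in Y.
\]
It is constructible, as one sees on $T\times_YY_i$ using \ref{cons}. Its formation commutes with flat base change, because faithfully flat maps keep distinct ideals distinct. So the same holds for $\cI_i:=\overline K$.

Let $\Sigma_i\subset Y$ be the image of the locus $K_y\ne(1)$. It is constructible, and $V(\cI_i)$ lies over its closure. Cartier divisors pull back to Cartier divisors under blow ups, so $\Sigma_{i+1}\subset\Sigma_i$.

Let $\eta\in\Sigma_i$ have no proper generisation in $\Sigma_i$, and put $Y\nat=Y_i\times_Y\Spec\cO\nat_\eta$. Since $\cJ$ is weakly hereditary, each $J\in\cJ_\eta$ is invertible on $Y\nat$ off the closed fibre. Hence $\prod_J\kappa(J\cO_{Y\nat})$ contains a power of $\fm_\eta$. Being Galois stable, it descends to an ideal on $Y_i\times_Y\Spec\cO_\eta$, and this ideal induces $K$. By Lemma \ref{descent} it is the restriction of $\cI_i$. Lemma \ref{kappa} now gives $\eta\notin\Sigma_{i+1}$.

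Thus every point of $\Sigma_{i+1}$ has a proper generisation in $\Sigma_i$, which gives the bound $i+c$. A constructible set contains the generic points of its closure. So the closed sets $\overline{\Sigma_i}$ decrease strictly until they are empty.

For the last part, let $\cL$ be the closure of $y\mapsto\prod_{J\in\cJ_y}J$. At a generic point $\eta$ of the closure of the locus in question, this product is a proper ideal, and it contains a power of $\fm_\eta$ because $\cJ$ is hereditary. As before it descends to $\cO_\eta$, and is the stalk of $\cL$ there.
\end{proof}

\section{Generic flatness}\label{S:gen}

We keep Set Up \ref{setup}, and suppose throughout this section that $A$ is a domain and $I\ne0$. The difficulty is that formal localisations of $A$ need not be generically reduced. We get round it by using that the socle of an Artinian local ring kills higher Tor. The coherent sheaves $\mathscr T_i$ of completed Tor are defined in \ref{A:tor}.

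\begin{lem}\label{tor}
Let $(\cX_1,\cZ_1)$ and $(\cX_2,\cZ_2)$ be as in \ref{setup}, with coherent sheaves $\cG_1$ and $\cG_2$. For $i>0$, the restriction of $\mathscr T_i(\cG_1,\cG_2)$ to $\cZ_1\times_A\cZ_2$ is killed by a non-zero element of $A$.
\end{lem}

\begin{proof}
Suppose not. Let $\cH$ be the quotient of the structure sheaf by the annihilator of this restriction, so that $A\to H^0(\cH)$ is injective. By \ref{A:points}(a) there is a rigid localisation $A'$ of dimension one, in which $IA'=tA'$ and $t$ is a non-zero divisor. By \ref{A:rigid}, the map $A'_t\to H^0(\cH_{A'})_t$ is injective. Annihilators and $\mathscr T_i$ commute with this base change once $t$ is inverted. So, on surjective charts $B_1,B_2$ over $A'$ with modules $N_1,N_2$, the module $T=T_i(N_1,N_2)_t$ is faithful over the non-zero Artinian ring $A'_t$.

Let $\varepsilon\ne0$ lie in the socle of a local factor of $A'_t$. We obtain a contradiction by showing that $\varepsilon T=0$. Let $x$ be a maximal ideal of $(B_1\hot B_2)_t$, and let $E$ be the image of $B_1\hot B_2$ in its residue field. As $E_t$ is a field, $E$ is semi-local of dimension at most one, by the Artin--Tate lemma. So $E/t$ is Artinian and of finite type over $A'/t$, and therefore $E$ is finite over $A'$. If $x_2\subset B_2$ is the prime under $x$, it follows that each $N_2/x_2^jN_2$ is finite over $A'$. Hence
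\[
T_i(N_1,N_2/x_2^jN_2)_t=\Tor_i^{A'_t}\big((N_1)_t,(N_2/x_2^jN_2)_t\big).
\]
A minimal resolution shows that $\varepsilon$ kills this module. By Artin--Rees, the kernel of the map from $T$ to it lies in $x_2^{j-c}T$, for some fixed $c$. So $\varepsilon T_x=0$ by Krull's theorem.
\end{proof}

\begin{prop}\label{generic}
Let $\cG$ be any coherent sheaf on $\cX$, with module $N$ on a chart $\Spf B$.
\begin{enumerate}
\item[(a)] For a flat adic $A$-algebra $A'$, the module $N_{A'}$ is $A'$-flat at every prime which contains $I_\cZ$ and lies over $(0)\subset A$.
\item[(b)] There is $0\ne f\in A$ such that $N$ is $A$-flat at every prime containing $I_\cZ$ but not $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $B_{A'}$ as a quotient of a restricted power series ring $P=A'\{X\}$, and regard $P$ also as a new base. Then $N_P$ is a finite module over $P\{X'\}$. For $x\in\Spec P$ let $\delta(x)=(x,X'-X)$ be the diagonal point. The map $P\to P\{X'\}$, $X\mapsto X'$, is flat. So if $N_P$ is $P$-flat at $\delta(x)$, then $N_{A'}$ is $A'$-flat at $x$.

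(a) Let $x$ be the given prime, $R=\widehat P_x$, and $Q$ the completed stalk of $N_P$ at $\delta(x)$. It is a finite $R[[X'-X]]$-module. By \ref{A:tor}, $\widehat\Tor{}^R_i(Q,Q^{\hot n})$ is the completed stalk of $\mathscr T_i(\cG,\cG^{\boxtimes n})_P$ at the diagonal point over $x$. This point lies in $\cZ^{n+1}$ and over $(0)\subset A$. So the stalk vanishes for all $i,n>0$, by Lemma \ref{tor} and Nakayama's lemma. By \ref{A:powers}, $Q$ is flat over $R$.

(b) Take $A'=A$, and let $\Sigma$ be the set of $x\in V(I_\cZ)\subset\Spec B$ such that $N_P$ is not $P$-flat at $\delta(x)$. Let $x\in V(I_\cZ)\smallsetminus\Sigma$. The finite module $\Tor_1^P(N_P,P/x)$ vanishes near $\delta(x)$. The graded module of $N_P/xN_P$ for the ideal $(X'-X)$ is finite over a polynomial ring over $P/x$, so it is generically free. Hence, for $y$ in a non-empty open subset of $V(x)$, all the quotients of $N_P/xN_P$ by powers of $(X'-X)$ are flat over $P/x$ at $\delta(y)$. So is $N_P/xN_P$ itself, by \cite[$0_{\rm III}$, 10.2.6]{EGA}.

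By the local criterion, a non-empty open subset of $V(x)$ therefore misses $\Sigma$. It follows that $\Sigma$ contains the finitely many generic points of its closure. By the proof of (a), none of them lies over $(0)$.
\end{proof}

Say that a coherent sheaf is \emph{supported on $\cZ$} if a power of $I_\cZ$ kills it. To use Lemma \ref{first} we need to know that linear independence is preserved.

\begin{prop}\label{indep}
Let $\varphi_1,\dots,\varphi_e:\cK\to\cG$ be maps of coherent sheaves, with modules $K$ and $N$ on a surjective chart. Suppose that $\cK$ is supported on $\cZ$, and that the $\varphi_i$ are linearly independent over $A$.
\begin{enumerate}
\item[(a)] If $A'$ is a flat adic $A$-algebra and $\fp'$ is a prime over $(0)$, the induced maps $K_{A'}\to N_{A'}\otimes k(\fp')$ are independent over $k(\fp')$.
\item[(b)] For $\fp$ in a non-empty open subset of $\Spec A$, the induced maps $K\to N\otimes k(\fp)$ are independent over $k(\fp)$.
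\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $k'=k(\fp')$ and $\cH=\mathscr Hom(\cK,\cG)$, with module $H$. Consider the complex $C(\cH_{A'})_{\fp'}$ of \ref{A:coh}. Its terms are flat over $A'_{\fp'}$ by \ref{generic}(a). Its cohomology modules $H^i(\cH)\otimes_AA'_{\fp'}$ are free, since $A'_{\fp'}$ contains the fraction field of $A$. So $H^0(\cH)\otimes_Ak'\to H_{A'}\otimes k'$ is injective, by \ref{A:flat}.

Next let $F_\bullet$ be a resolution of $K_{A'}$ by finite free $B_{A'}$-modules, and let $x\supset I_\cZ$ be a prime over $\fp'$. The complex $\Hom(F_\bullet,N_{A'})_x$ has flat terms and flat cohomology over $A'_{\fp'}$, by \ref{generic}(a) applied to $\cG$ and to the coherent sheaves $\mathscr Ext^i(\cK,\cG)$. By \ref{A:flat} again, $H_{A'}\otimes k'\to\Hom(F_0,N_{A'}\otimes k')$ is injective at every such $x$, and so is injective. The composite of the two injections gives (a).

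(b) Put $A'=A\{\lambda_1,\dots,\lambda_e\}$ and $\varphi=\sum\lambda_i\varphi_i$. Let $\Omega\subset\Spec A'$ be the complement of $V(I)\cup V(\lambda_1,\dots,\lambda_e)$. Let $\Sigma$ be the set of $\fq\in\Omega$ for which $\varphi:K_{A'}\to N_{A'}\otimes k(\fq)$ is zero.

Suppose that $\fq\in\Omega\smallsetminus\Sigma$, and let $\cH'$ be the image of $\varphi$ in $\cG_{A'/\fq}$. Its annihilator in $A'$ is $\fq$, so by \ref{A:coh}(c) its fibre over every $\fq_1\supset\fq$ is non-zero. By \ref{generic}(b), applied to the cokernel over $A'/\fq$, this fibre injects into that of $\cG$ for $\fq_1$ in a non-empty open subset of $V(\fq)$. That subset misses $\Sigma$.

So $\Sigma$ contains the generic points of its closure in $\Omega$. By (a), none of them lies over $(0)$, so the image of $\Sigma$ in $\Spec A$ is not dense. Finally, a relation $\sum c_i\varphi_i=0$ at a non-open prime $\fp$, with $c_i\in A/\fp$ not all zero, gives a point of $\Sigma$ over $\fp$, namely the kernel of $\lambda_i\mapsto c_i$.
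\end{proof}

\section{The system of flatifiers}\label{S:sys}

We return to Set Up \ref{setup}, with $A$ arbitrary, and suppose that $\cZ$ confines $\cF$.

\begin{defn}\label{flatsys}
Define a system $\cJ(\cF)$ on $\Spec A$ as follows. At an open prime $\fp$ its members are the ideals $J_W\subset\cO\nat_\fp$, where $W$ runs over the subsets of the geometric fibre which contain the fibre of $\cZ$. At a non-open prime its only member is $J(M_\fp)\cO\nat_\fp$. In both cases the largest member is $J_\fp:=J(M_\fp)\cO_\fp\nat$.
\end{defn}

By \ref{JW}(a), replacing $B$ by a faithfully flat algebra which is topologically of finite type does not change $\cJ(\cF)$. In particular the system does not depend on the chart.

\begin{prop}\label{key}
The system $\cJ(\cF)$ commutes with elementary base change, is hereditary, and is constructible.
\end{prop}

We start with the consequence of \S\ref{S:gen} that we need.

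\begin{claim}\label{alg}
Let $\fp$ be non-open, and suppose that $J_\fp$ is generated by an ideal $\fa$ of $A$. Then $\fa$ also generates:
\begin{enumerate}
\item[(a)] $J_{\fp'}$, for every prime $\fp'$ over $\fp$ in a flat adic $A$-algebra;
\item[(b)] $J_{\fp'}$, for every $\fp'$ in a non-empty open subset of $V(\fp)$.
\end{enumerate}
\end{claim}

\begin{proof}
We treat the two cases together, shrinking the open set in (b) as needed. The finite $B/\fp B$-module $\Tor_1^{A/\fa}(M/\fa M,A/\fp)$ vanishes over $\fp$, so it is killed by an element of $A\smallsetminus\fp$. The base change of $\cF/\fp\cF$ is flat over the base modulo $\fp$ at every point over $\fp'$. Indeed along $\cZ$ this is Proposition \ref{generic} for $A/\fp$, and off $\cZ$ it is Definition \ref{confined}. By the local criterion, $J_{\fp'}\subset\fa\cO\nat_{\fp'}$.

For equality, choose linear forms $\ell_1,\dots,\ell_e:\fa\to A/\fp$ which give a basis of the dual of $\fa\otimes k(\fp)$. They also give a basis of the dual of $\fa\otimes k(\fp')$. The sheaf $\cK_0=\ker(\fa\otimes\cF\to\cF)$ commutes with flat base change, and is killed by a power of $I\cdot I_\cZ$. So for $t\in I\smallsetminus\fp$ and $n\gg0$, the sheaf $\cK=t^n(\cK_0/\fp\cK_0)$ is supported on $\cZ$. The maps $\ell_i\otimes1:\cK\to\cF/\fp\cF$ are independent over $A/\fp$, by Lemma \ref{first} at $\fp$. They stay independent at $\fp'$ by Proposition \ref{indep}. Lemma \ref{first} at $\fp'$ gives equality.
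\end{proof}

\begin{proof}[Proof of \ref{key}: base change]
At open primes this is \ref{JW}(b). At non-open primes it is clear for surjections. For a flat map, by Krull's theorem it suffices to compare the two ideals modulo $\fp^n$ for every $n$. So we may replace $A$ by $A/\fp^n$. Then $A_\fp$ is Artinian, and \ref{alg}(a) applies.
\end{proof}

\begin{claim}\label{gen}
Let $R$ and $W$ be as in \ref{JW}, with $W$ containing the closed fibre of $\cZ$. For every prime $\fq\supset J_W$ of $R$, the ideal $J_W\cO\nat_\fq$ is a member of $\cJ(\cF_R)$ at $\fq$.
\end{claim}

\begin{proof}
Put $J=J_W$. By the local criterion, $M_R/JM_R$ is flat over $R/J$ at the points of $\cZ$ in the closed fibre. At open primes, flatness can be tested modulo the powers of $I$, so it depends only on the underlying point of the stack. Since $\cZ$ is proper, every point of $\cZ_R$ specialises into the closed fibre. So flatness holds at all open primes of $B_R$ containing $I_\cZ$. Maximal ideals are open, and therefore
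\begin{equation}\label{alongZ}
M_R/JM_R\ \text{ is flat over $R/J$ at every prime containing $I_\cZ$.}
\end{equation}
The $\fm$-adic completion of $M_W$ is $M_R\otimes_{B_R}E$, where $E$ is the completion of $\prod_j(B_R)_{b_j}$ and is flat over $B_R$. By \eqref{nonloc}, for every Artinian quotient $C$ of $\cO\nat_\fq$,
\begin{equation}\label{test}
JC=0\iff (M_R\otimes_RC)\otimes_{B_R}E\ \text{ is $C$-flat.}
\end{equation}

Suppose that $\fq$ is open. Let $W'$ be the image of $\Spec E$ in the geometric fibre over $\fq$, and $Z'$ the fibre of $\cZ$ there. By flat descent, the right side of \eqref{test} says that $M_R\otimes C$ is flat at the points of $W'$. So $J\cO\nat_\fq=J_{W'}$. By \eqref{alongZ} this contains $J_{Z'}$, so it equals the member $J_{W'\cup Z'}$.

Suppose that $\fq$ is not open. If $JC=0$, then $M_R\otimes C$ is flat by \eqref{alongZ} and Definition \ref{confined}. The converse follows from \eqref{test}. So $J\cO\nat_\fq=J_\fq$.
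\end{proof}

\begin{proof}[Proof of \ref{key}: the system is hereditary]
At an open prime $\fp$, apply Claim \ref{gen} and base change to the flat adic algebra $R=\cO\nat_\fp$.

At a non-open prime $\fp$, take $(A',\fp',t)$ as in \ref{A:points}(b), and let $\cF'$ be $\cF_{A'}$ modulo $t$-power torsion. It is still confined by $\cZ$. Let $J\subset A'$ be its ideal $J_W$, for $W$ the whole closed fibre. Since $\cF'$ is flat over $A'/\fp'$, we have $J\subset\fp'$. The sheaves $\cF'$ and $\cF_{A'}$ agree off $V(t)$. So by Claim \ref{gen}, $J$ induces $\cJ(\cF_{A'})$ at every point of $V(J)\smallsetminus V(t)$. Hence $\cJ(\cF_{A'})$ is hereditary at $\fp'$. It is the pull back of $\cJ(\cF)$, and $\cO\nat_\fp\to\cO\nat_{\fp'}$ is faithfully flat. So $\cJ(\cF)$ is hereditary at $\fp$.
\end{proof}

\begin{proof}[Proof of \ref{key}: the system is constructible]
By \ref{cons} it suffices to work over a non-empty open subset of a given $V(\fp)$.

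\emph{Suppose that $\fp$ is open.} Choose an \'etale $A$-algebra $A_1$ in which $\fp_1=\fp A_1$ is prime, and such that the associated points of $M\otimes k(\fp_1)$ have geometrically irreducible closures in their fibre. Let $Y_1,\dots,Y_r$ be their closures in $\Spec(B\otimes_AA_1/\fp_1)$, which is of finite type over $A_1/\fp_1$. By \cite[IV, 9.7.7, 9.8.3]{EGA} and Chevalley's theorem, after localising $A_1$ the following hold in every geometric fibre over $V(\fp_1)$:
\begin{itemize}
\item the fibres of the $Y_i$ are irreducible, and their generic points are the associated points of the fibre of $M$;
\item the inclusions among the fibres of the $Y_i$, and which of them meet $\cZ$, are the same as over $\fp_1$.
\end{itemize}
So the open sets $U$ of \ref{JW} which occur in Definition \ref{flatsys} are the fibres of a fixed finite list of open sets $U_\alpha$, each the complement of a union of some $Y_i$. Choose $b_{\alpha j}\in B\otimes_AA_1$ whose non-vanishing loci over $V(\fp_1)$ have union $U_\alpha$, and put $N_\alpha=\bigoplus_j(M\otimes_AA_1)_{b_{\alpha j}}$. By generic freeness we may suppose that each $N_\alpha/\fp_1N_\alpha$ is free over $A_1/\fp_1$. Let $R$ be the $\fp_1$-adic completion of $A_1$. Lemma \ref{coeff}, applied to the $N_\alpha\otimes R$, gives ideals $\fJ_\alpha$ of $R$ which induce $\cJ(\cF)$ along $V(\fp_1)$.

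\emph{Suppose that $\fp$ is not open.} By \ref{generic}(b) and \ref{confined}, there is $f\in I\smallsetminus\fp$ such that $(M/\fp M)_f$ is flat over $(A/\fp)_f$. On $Y_n=\Spec(A/\fp^n)_f$ the system is then a pointwise ideal with nilpotent values. Since it is hereditary, its value at $y$ induces it on the whole of $\Spec\cO\nat_y$. By the first part of Lemma \ref{descent}, each value is generated by an ideal of $A/\fp^n$. By \ref{alg}(b), it is therefore constructible on $Y_n$. By the second part of Lemma \ref{descent}, it is induced by an ideal $\fa_n$ of $(A/\fp^n)_f$.

The $\fa_n$ are compatible, and $f$ does not depend on $n$. So $\fJ=\varprojlim\fa_n$ is an ideal of the $\fp$-adic completion of $A_f$ which induces $\cJ(\cF)$ along $V(\fp)$.
\end{proof}

\section{Flattening}\label{S:flat}

We construct the two sequences of Theorem \ref{main} together. For the first, call an ideal \emph{negligible} if it is zero, and put $J^\perp=\Ann J$. For the second, call it negligible if it is nilpotent, and put $J^\perp=\bigcup_n\Ann(J^n)$. A prime $\fp$ is \emph{bad} if $J_\fp$ is not negligible. For the first sequence this means that $\cF$ is not flat over $\fp$. For the second we have the following.

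\begin{fact}\label{nil}
The ideal $J_\fp$ is nilpotent if and only if $\cF$ is flat modulo nilpotents over $\fp$.
\end{fact}

\begin{proof}
By base change we may suppose that $A$ is reduced, and must show that a nilpotent $J_\fp$ is zero. An associated prime $\fq$ of $\cO\nat_\fp$ contains $J_\fp$, and lies over a minimal prime of $A$. The local ring there is a field, so the only member of the system is zero. As the system is hereditary, $J_\fp$ vanishes at every such $\fq$.
\end{proof}

Maximal ideals of $B$ are open. So in either case, if no open prime is bad then no prime is bad.

\begin{factdef}\label{round}
Over a chart $\Spf A$ of $\cS$, consider the system
\[
\cJ^+=\{J+J^\perp: J\in\cJ(\cF)\}.
\]
The operation $J\mapsto J^\perp$ commutes with flat base change, so $\cJ^+$ is constructible and hereditary by \ref{key}. It has a member other than $(1)$ exactly at the bad primes. These therefore form a constructible set, whose closure is $\Delta$. In the second case no minimal prime is bad, so $\Delta$ is nowhere dense.

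Apply Proposition \ref{princ} to $\cJ^+$, then blow up the pull back of its ideal $\cL$, and complete $I$-adically. Every step commutes with flat adic base change. So the results glue to a finite sequence of blow ups $\cS^\#\to\cS$. Let $E$ be the Cartier divisor defined by $\cL$, whose support is the preimage of $\Delta$. Let $\cF^\#$ be $\cF_{\cS^\#}$ modulo its $E$-power torsion. We call the passage from $\cF$ to $\cF^\#$ a \emph{round}.

The torsion vanishes wherever $\cF_{\cS^\#}$ is flat, so it is killed by a power of $I\cdot I_\cZ$. Hence the pull back of $\cZ$ confines $\cF^\#$, and rounds can be iterated. Off $E$ the sheaf $\cF^\#$ is the pull back of $\cF$, so all later centres also lie over $\Delta$.
\end{factdef}

\begin{fact}\label{stop}
After finitely many rounds there are no bad primes.
\end{fact}

\begin{proof}
We may suppose that $\cS=\Spf A$. Let $y$ be a point of the formal scheme $\cS^\#$ which is bad for $\cF^\#$. Let $s\in\cS$ be its image, and put $R=\cO\nat_y$. By \ref{improve}(a), $J_sR$ is not negligible, so $s$ is bad.

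The ideal $(J_s+J_s^\perp)R$ is invertible and $R$ is local, so it equals $J_sR$ or $J_s^\perp R$. In the latter case $J_sR$ would be negligible. So $J_sR=(g)$ for a non-zero divisor $g$. The system of $\cF_{\cS^\#}$ is hereditary, and is the pull back of that of $\cF$. Hence every prime of $R$ containing $g$ lies over a bad prime of $A$. Thus $g$ divides a power of the equation of $E$. By \ref{improve}(b), the surjection
\begin{equation}\label{drop}
\cF\otimes k(y)\twoheadrightarrow\cF^\#\otimes k(y)
\end{equation}
is not an isomorphism.

Suppose that bad points persist for ever. The sets of bad points after successive rounds are constructible, and form an inverse system. By compactness there is a compatible sequence of bad points $y_r$. Put $k=\varinjlim k(y_r)$. Then \eqref{drop} gives an infinite chain of proper quotients of the Noetherian $B\otimes_Ak$-module $M\otimes_Ak$, which is absurd.
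\end{proof}

This is already a functorial flattening $\cS_\infty\to\cS$. It remains to shorten it.

\begin{proof}[Proof of Theorem \ref{main}]
Index the centres $\cK_\lambda$ of all the rounds by the lexicographically ordered set $\Lambda=\mathbb N\times(\mathbb N\cup\{\infty\})$, where $(r,\infty)$ is the blow up of $\cL$ in round $r$. Almost all the $\cK_\lambda$ are trivial, and each commutes with flat base change. Over a chart $\Spf A$, the existence theorem identifies the sequence with a sequence of blow ups $S_\infty\to\Spec A$ of schemes.

Let $m:\Lambda\to\mathbb N$ have finite support. We define an ideal $\fa(m)$ of $A$ by starting with the unit ideal on $S_\infty$ and descending through the non-trivial steps. Given an ideal $\fa'$ on the blow up $S'$ of $\cK=\cK_\lambda$, let $\fb\subset\cK^{m_\lambda}$ be the ideal of those sections whose pull back lies in $\cK^{m_\lambda}\fa'$, and pass to $\fa=\cK^{m_\lambda}\fb$. If $\cK=(1)$ this gives $\fa=\fa'$, so $\fa(m)$ commutes with flat base change, and is trivial off $\Delta$.

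Call $m$ \emph{adequate} at $\fp$ if, over $\Spec A_\fp$, every non-trivial step has $m_\lambda\ge1$ and $\fb\cO_{S'}=\cK^{m_\lambda}\fa'$. This condition is open in $\fp$, and is insensitive to flat base change. Some $m$ is adequate everywhere. Indeed $\fa'$ comes from a graded ideal of the Rees algebra, so it suffices to choose each $m_\lambda$ large, from the top down.

If $m$ is adequate at $\fp$, then $\fa\cO_{S'}=\cK^{2m_\lambda}\fa'$ at each step. A factor of an invertible ideal is invertible. So the universal property of blowing up shows that, for a scheme $Y$ over $A_\fp$,
\begin{equation}\label{univ}
\fa(m)\cO_Y\text{ is invertible}\iff Y\text{ lifts to }S_\infty\text{ with every }\cK_\lambda\cO_Y\text{ invertible},
\end{equation}
and such a lifting is unique. The right side does not involve $m$.

Fix once and for all an enumeration of the countably many $m$, and let $m(\fp)$ be the first which is adequate at $\fp$. The function $m(\fp)$ takes finitely many values, on locally closed sets. So the pointwise ideal
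\[
\fp\longmapsto\fa(m(\fp))\,\cO\nat_\fp
\]
is constructible. It is weakly hereditary by \eqref{univ}, and it commutes with flat adic base change. Apply Proposition \ref{princ} to it, complete, and glue. This defines the $\cI_i$ and $\widetilde\cS$. By \eqref{univ} there is a canonical map $\widetilde\cS\to\cS_\infty$, and $\prod_\lambda\cK_\lambda$ defines a Cartier divisor $D$ on $\widetilde\cS$.

Items (2) and (3) now hold by construction, using the remark after \ref{flatsys} for the change of $\cX$. For (4) we may always take $c=0$ in Proposition \ref{princ}. If $A$ is normal then $\Delta$ contains no generic point. So each $\fa(m)$ is invertible at the primes of height at most one, and we may take $c=2$.

Finally, pull back the sheaf obtained in \ref{stop} from $\cS_\infty$ to $\widetilde\cS$. The result has no bad primes, and is a quotient of $\cF_{\widetilde\cS}$ by a subsheaf killed by a power of the ideal of $D$. Its quotient by its own $D$-power torsion is $\widetilde\cF$, which has no bad primes by \ref{improve}(a). This is (1).
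\end{proof}

The proof gives two further statements.

\begin{bonus}\label{bonus}
(a) Let $m$ be the first function which is adequate at every prime of every chart. Then the $\fa(m)$ glue to a single ideal on $\cS$. By \eqref{univ} its blow up is the flattening $\cS_\infty$, and it commutes with faithfully flat base change.

(b) Let $\cX=\cZ$ be proper, and use the second sequence. Over a chart of $\widetilde\cS$, the system of $\widetilde\cF$ is a constructible, hereditary, pointwise ideal with nilpotent values. By Lemma \ref{descent} it is induced by a coherent ideal. These ideals glue to a nilpotent ideal $\mathscr N$ on $\widetilde\cS$. By \eqref{loc} and the local criterion, an adic base change makes $\widetilde\cF$ flat if and only if it kills $\mathscr N$. So the flatifier of $\widetilde\cF$ is $V(\mathscr N)$.
\end{bonus}

\section{Sharpness}\label{S:sharp}

The lower bound comes from a count of components. The degree of a polarisation on a curve is fixed before the rule sees how the curve degenerates.

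\begin{proof}[Proof of Theorem \ref{sharp}]
Put $S=\mathbb A^d_k$, and fix linear subspaces $Z_2\supset\dots\supset Z_d$, where $Z_j$ has codimension $j$ and generic point $\eta_j$. A flat proper birational map is an isomorphism. So if $S_n\to\dots\to S_0=S$ is the sequence attached to $X$, there is a surjective $S$-map $\varphi:S_n\to X$. Define the \emph{level} of an integral curve in a fibre of $S_n\to S$ to be the least $\ell$ such that its image in $S_\ell$ is a curve. We prove the following by induction on $j$, for $2\le j\le d$.

\smallskip
\noindent$(*_j)$ \emph{There are $X$, and a curve $\Gamma\subset S_n$ over $\eta_j$ of some level $\ell$, such that $\varphi$ does not contract $\Gamma$, and at least $j-1$ of the first $\ell$ blow ups are not isomorphisms over $\Spec\cO_{S,\eta_j}$.}
\smallskip

For $j=2$ take $X=\Bl_{Z_2}S$, and any curve dominating its fibre over $\eta_2$.

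Suppose that $(*_j)$ holds, with $j<d$. Let $\delta$ be the degree over $k(\eta_j)$ of the pull back to $\Gamma$ of the bundle $\cO(1)$ of the $\ell$th blow up. Let $V=\cO_{Z_j,\eta_{j+1}}$, a discrete valuation ring, and let $G$ be the closure of $\varphi(\Gamma)$ in $X\times_S\Spec V$. Choose $\delta+1$ closed points in the special fibre of $G$, and let $X'$ be the blow up of $X$ in the closure of this set. The special fibre of the strict transform $G'$ of $G$ contains at least $\delta+1$ curves.

Since $X'=X$ off $Z_{j+1}$, the sequence $S'_{n'}\to\dots\to S$ attached to $X'$ agrees with the old one there, up to empty centres. Let $\ell'$ be the index corresponding to $\ell$. Let $H$ be the closure of $\Gamma$ in $S'_{n'}\times_S\Spec V$, a flat projective curve over $V$. The image of $H$ in $S'_{\ell'-1}\times_S\Spec V$ is flat and generically finite over $V$, so it is finite. Hence the bundle $\cO(1)$ of the $\ell'$th blow up is ample on the image of $H$ at stage $\ell'$.

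On the special fibre of $H$, this bundle has total degree $\delta$. Its degree is non-negative on every component, and is positive on those not contracted in $S'_{\ell'}$. So there are at most $\delta$ of the latter. But $H$ maps onto $G'$, so at least $\delta+1$ components are not contracted in $X'$. One of these, $\Gamma'$, must have level $\ell''>\ell'$. The $\ell''$th blow up contracts a curve over $\eta_{j+1}$, so it is not an isomorphism over $\Spec\cO_{S,\eta_{j+1}}$. Nor are the $j-1$ earlier ones, since $\eta_j$ specialises to $\eta_{j+1}$. This proves $(*_{j+1})$, and $(*_d)$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Put $A=\mathbb Q[x,y,z][[t]]$ and $B=\mathbb Q[x^{\pm1},y,z][[t]]$, with the $t$-adic topology. Let $X=\Spf B$, and consider
\[
\fq=(z,y-g)\subset B,\qquad g=\sum_{n\ge1}t^nx^{-m_n},\qquad m_n=2^{n^2}.
\]
We first show that $\fq\cap A=(z)$. Otherwise some non-zero $h\in\mathbb Q[x,y][[t]]$ vanishes at $y=g$. Replacing $h$ by a derivative in $y$, we may suppose that $h_y(g)\ne0$, with leading term $c(x)t^r$. Let $n>r$, and let $g_n$ be the sum of the terms of $g$ of order less than $n$ in $t$. By Taylor's formula, the coefficient of $t^{n+r}$ in $h(g_n)$ is $-c(x)x^{-m_n}$. By direct expansion, that coefficient has a pole of order at most $(n+r)m_{n-1}$ at $x=0$. This is absurd for large $n$.

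Now any sequence of blow ups of $S$ in non-zero ideals is the completion of a projective birational map $Y\to\Spec A$. As $A$ is regular, this map is an isomorphism near the height one prime $(z)$. So $Y_B\to\Spec B$ is an isomorphism near $\fq$, and there the strict transform of the ideal $\fq$ is $\fq$ itself, which is not locally free. If the strict transform were flat on the formal completion of $Y_B$, it would be locally free on all of $Y_B$, since $Y_B$ is proper over the $t$-adically complete ring $B$.
\end{proof}

\appendix
\section{Appendix}

The notation is that of Set Up \ref{setup}.

\subsection*{Cohomology}

Extend the chart $\Spf B$ to a smooth hypercover $\Spf B^\bullet$ of $\cX$ by affines. For $\cH$ coherent, put $C(\cH)=\Gamma(\Spf B^\bullet,\cH)$, and write $H^i(\cH)$ for its cohomology. We use that coherent sheaves on a proper algebraic stack over a Noetherian ring have finite cohomology modules, \cite[Theorem 1.2]{Ol}. We also use the basic properties of derived completion, \cite[More on Algebra]{St}.

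\begin{fact}\label{A:coh}
Let $\cH$ be supported on $\cZ$, with module $H$.
\begin{enumerate}
\item[(a)] Each $H^i(\cH)$ is finite over $A$.
\item[(b)] For $A'$ flat and adic over $A$, the map $C(\cH)\otimes_AA'\to C(\cH_{A'})$ is a quasi-isomorphism.
\item[(c)] If $H\otimes_Ak(\fp)=0$ for a prime $\fp$, then an element of $A\smallsetminus\fp$ kills $\cH$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) Let $I=(t_1,\dots,t_r)$, and let $C_j$ be the tensor product of $C(\cH)$ with the Koszul complex on $t_1,\dots,t_j$. The cohomology of $C_r$ is finite, by the finiteness theorem for the Koszul homology sheaves of $\cH$. The module $H^i(C_{j-1})$ is derived complete, and its quotient by $t_j$ embeds in $H^i(C_j)$. So (a) follows by descending induction and the derived Nakayama lemma.

(b) By (a), $C(\cH)\otimes A'$ has finite cohomology over $A'$, so it is derived complete. Each of its terms is a flat base change of a finite module over a Noetherian ring, and so has pro-zero higher Koszul homology on $(t_1^n,\dots,t_r^n)$. Hence its derived completion is its termwise completion, which is $C(\cH_{A'})$.

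(c) We may replace $\cH$ by $\cO/\Ann\cH$. The Koszul complex on generators of $\fp$ is exact on each term of $C(\cH)_\fp$. By (a) and Nakayama's lemma, applied one generator at a time, $C(\cH)_\fp$ is exact. So the section $1$ is killed by an element outside $\fp$.
\end{proof}

These complexes may be unbounded, which is the reason for the next lemma.

\begin{lem}\label{A:flat}
Let $C^0\to C^1\to\cdots$ be a complex of flat modules, with flat cohomology, over a Noetherian local ring $(R,k)$. Then $H^0(C)\otimes k\to C^0\otimes k$ is injective.
\end{lem}

\begin{proof}
The module of boundaries in degree $1$ has flat dimension at most $1$. If it is not flat then, by induction, the module of boundaries in degree $i$ has flat dimension exactly $i$. But a finite flat dimension is at most $\dim R$, \cite[Theorem 2.4]{AB}.
\end{proof}

\subsection*{Rigid points}

\begin{factdef}\label{A:rigid}
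Let $t\in I$. A \emph{rigid localisation} of $A$ is the completed local ring $A'$, at a prime containing $I$, of a ring $A[a_1/t^n,\dots,a_r/t^n]\subset A_t$. We regard it as an adic $A$-algebra. It is elementary, and $B\to(B_{A'})_t$ is flat for every $B$ topologically of finite type. For $\cH$ supported on $\cZ$,
\[
H^0(\cH)\otimes_AA'_t=H^0(\cH_{A'})_t.
\]
\end{factdef}

\begin{proof}
Let $A^\flat$ be the corresponding completed local ring of $A[y_1,\dots,y_r]$. It is flat and adic over $A$. The ring $A'$ is the quotient of $A^\flat/(t^ny_i-a_i)$ by its $t$-power torsion. Since $B[y]\to B_{A^\flat}$ is flat, so is $B_t\to(B_{A'})_t$.

For the same reason, if $\Kos$ is the Koszul complex over $A^\flat$ on the $t^ny_i-a_i$, then $(\Kos\otimes N_{A^\flat})_t$ resolves $(N_{A'})_t$ for every finite $B$-module $N$. So by \ref{A:coh}(b),
\[
C(\cH_{A'})_t\simeq\Kos_t\otimes_{A^\flat}C(\cH_{A^\flat})\simeq\Kos_t\otimes_AC(\cH)\simeq A'_t\otimes_AC(\cH).\qedhere
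\]
\end{proof}

\begin{lem}\label{A:points}
Let $\fp$ be a non-open prime of $A$.
\begin{enumerate}
\item[(a)] There are $t\in I\smallsetminus\fp$, a rigid localisation $A'$ with $IA'=tA'$, and a prime $\fp'$ over $\fp$, such that $\dim A'/\fp A'=\dim A'/\fp'=1$.
\item[(b)] After two further rigid localisations we may arrange instead that $A'/\fp'$ is a discrete valuation ring, over which the quotient of $\cF_{A'}$ by its $t$-power torsion becomes flat. The map $A_\fp\to A'_{\fp'}$ is flat and local.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The blow up of $I$ in $\Spec A/\fp$ has a non-empty exceptional divisor. Take a generic point of this divisor, in a chart $(A/\fp)[I/t]$. Let $A'$ be the completed local ring of $A[I/t]$ there, and let $\fp'$ be minimal over $\fp A'$.

(b) The normalisation $V$ of the complete one dimensional domain $A'/\fp'$ is a discrete valuation ring, generated by finitely many fractions $b_i/t^n$. After one rigid localisation we may therefore suppose that $A'/\fp'=V$. Let $t^c$ kill the torsion of $M_V$. Pass to the completed local ring $A''$ of $A'[\fp'/t^c]$ which maps onto $V$ with $\fp'/t^c\mapsto0$.

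If $u\in M_{A'}$ lifts a torsion element of $M_V$, then $t^cu=\sum a_iu_i$ with $a_i\in\fp'$. So $u-\sum(a_i/t^c)u_i$ is an element of $M_{A''}$, killed by $t^c$, which lifts the same element. Hence the torsion of $M_{A''}$ maps onto that of $M_V$, and the quotient is flat over $V$. The last assertion follows from \ref{A:rigid}, since $t\notin\fp'$.
\end{proof}

\subsection*{Completed Tor}

Over a complete local ring $R$ we use the abelian category of pseudocompact modules, with its completed tensor product and the derived functors $\widehat\Tor$, \cite{Br}. Its projective objects are the products of copies of $R$. They are flat, and completed tensor product with them is exact. Every object $Q$ has a projective cover $L\to Q$, whose kernel lies in $\fm L$. Finite modules over $R[[U]]$ are pseudocompact.

\begin{factdef}\label{A:tor}
Let $N_1,N_2$ be finite modules over $A$-algebras $B_1,B_2$ which are topologically of finite type. Write $B_1$ as a quotient of $P=A\{X\}$, and put
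\[
T_i(N_1,N_2)=\Tor_i^P(N_1,N_2\{X\}).
\]
This is a finite $B_1\hot B_2$-module, independent of $P$. It commutes with flat adic base change in $A$, with flat change of $B_1$ and $B_2$, and with rigid localisation after inverting $t$. So for coherent sheaves $\cG_j$ on $\cX_j$ these modules glue to a coherent sheaf $\mathscr T_i(\cG_1,\cG_2)$ on $\cX_1\times_A\cX_2$.

Consider a prime generated by a prime $\fp$ of $A$ and by the equations of a section of the ambient restricted power series rings. The completed stalk of $T_i$ there is $\widehat\Tor_i$, over $R=\widehat A_\fp$, of the completed stalks of $N_1$ and $N_2$.
\end{factdef}

\begin{proof}
Let $F_\bullet$ be a resolution of $N_1$ by finite free $P$-modules. It is also an $A$-flat resolution. By Artin--Rees, the inverse system $T_i/I^nT_i$ is therefore pro-isomorphic to $\Tor_i^A(N_1,N_2/I^nN_2)$. This gives independence of $P$, and compatibility with flat change of $B_1$ and $B_2$. Compatibility with change of $A$ follows from the flatness of the induced maps on $P$ and on $B_2\{X\}$. Finally, the completion of $F_\bullet$ at the given prime consists of finite free $R[[U]]$-modules, so it is a projective resolution in the pseudocompact category.
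\end{proof}

\subsection*{Tensor powers and flatness}

The proof of the last lemma uses the idea of tensor nilpotence, cf. \cite{Th}.

\begin{lem}\label{A:powers}
Let $Q$ be a pseudocompact module over a complete local ring $(R,\fm)$. If $\widehat\Tor_i(Q,Q^{\hot n})=0$ for all $i,n>0$, then $Q$ is projective, and so flat.
\end{lem}

\begin{proof}
Let $K\subset\fm L$ be the kernel of a projective cover, and suppose that $K\ne0$. Put $H_{j,n}=K^{\hot j}\hot Q^{\hot n}$. By Nakayama's lemma $H_{j,0}\ne0$. The corresponding derived tensor products are concentrated in degree zero. For $j=0$ this is the hypothesis, and it follows for all $j$ by induction, using $K\to L\to Q$. So there are exact sequences
\begin{equation}\label{H}
0\to H_{j+1,n}\to L\hot H_{j,n}\to H_{j,n+1}\to0.
\end{equation}

Let $\Kos$ be the Koszul complex on generators of $\fm$. By Artin--Rees, for each $a$ the map $\fm^b\Kos\to\fm^a\Kos$ is zero on homology for $b\gg a$. These complexes lie in a fixed finite range of degrees, so a long enough composite of such maps is zero in the derived category. Hence there is $c$ such that $\fm^c\otimes\Kos\to\Kos$ is zero in the derived category.

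Let $d_j\ge0$ be the largest degree in which $\Kos\otimes H_{j',n}$ has homology, for some $j'\ge j$ and $n\ge0$. By $c$ applications of \eqref{H}, for $j'\ge j$ the map
\[
\Kos\otimes H_{j'+c,n}\longrightarrow\Kos\otimes L^{\hot c}\hot H_{j',n}
\]
is injective on homology in degree $d_j$. But it is the derived tensor product of $\Kos\otimes H_{j',n}$ with $K^{\hot c}\to L^{\hot c}$, which factors through $\fm^c\otimes L^{\hot c}$. So it is zero on homology. Thus $d_{j+c}<d_j$ for every $j$, which is absurd.
\end{proof}

\end{document}
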